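\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\arabic*),leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\csi}{\mathbin{\natural}}
\newcommand{\fg}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{A Dichotomy for End-Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{End-sum, proper homotopy, infinite connected sum, intersection form.}
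\subjclass[2020]{Primary 57K40; Secondary 55P57, 57R19.}

\begin{abstract}
Calcut, Guilbault, and Haggerty found pairs of one-ended, open $4$-manifolds whose end-sums realize uncountably many proper homotopy types. We determine exactly which manifolds belong to such a pair. There is a single contractible, open subset $M$ of $\R^4$ whose end-sums with a one-ended, open $4$-manifold $N$ realize continuum many proper homotopy types, unless $N$ is homeomorphic to an infinite connected sum of closed manifolds that are simply connected with at most one exception. For those $N$, end-sum with any one-ended manifold is unique up to homeomorphism. In every dimension $n\geq4$, we show that end-sum with a given $N$ is either always unique up to proper homotopy equivalence or yields continuum many types with one of two fixed partners. An appendix treats the infinitely generated lattices that arise.
\end{abstract}

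\maketitle

\section{Introduction}

The purpose of this paper is to decide which one-ended, open $4$-manifolds have well-defined end-sums, and to show that uniqueness fails as badly as possible for all of the others.

\begin{maintheorem}
There is a contractible, open subset $M\subset\R^4$ such that each one-ended, open $4$-manifold $N$ satisfies exactly one of the following.
\begin{enumerate}
\item $N$ is homeomorphic to an infinite connected sum $X_0\#X_1\#X_2\#\cdots$ of closed topological $4$-manifolds, where $X_j$ is simply connected for $j\geq1$.
\item The end-sums of $M$ and $N$ realize continuum many proper homotopy types.
\end{enumerate}
In case~\textup{(1)}, for every one-ended, open $4$-manifold $P$, all end-sums of $P$ and $N$ are homeomorphic.
\end{maintheorem}

The summands $X_j$ may be spheres, so case~(1) includes $\R^4$ and all punctured closed manifolds. There are only continuum many manifolds, so the count in~(2) cannot be raised. By the last assertion, no other choice of $M$ would work for any further $N$.

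An end-sum joins two noncompact manifolds along a ray in each. Gompf~\cite{gompf} introduced the operation to study exotic $\R^4$s. Calcut, King, and Siebenmann~\cite{cks} treated it in general, and Siebenmann conjectured there that the result can depend on the rays for one-ended summands of dimension at least four. Calcut and Haggerty~\cite{ch} confirmed this. Calcut, Guilbault, and Haggerty~\cite{cgh} then produced specific pairs, for instance a capped surgered stringer on $T^3$ paired with $S^1\times\R^3$, that yield uncountably many proper homotopy types. Their proof in fact gives continuum many. It uses the end-cohomology algebra and needs suitable cup products at infinity in both summands. On the positive side, Calcut and Gompf~\cite{cg} proved uniqueness when both ends are Mittag-Leffler. Uniqueness also holds when one end is collared by a sphere~\cite{ch,cg}, and the last assertion of the Main Theorem is a mild extension of that fact. Dimensions two and three behave differently; see Axon and Calcut~\cite{ac} and Myers~\cite{myers}.

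The dichotomy between uniqueness and extreme nonuniqueness persists in all higher dimensions.

\begin{theorem}\label{thm:high}
For each $n\geq4$, there are one-ended, open $n$-manifolds $M$ and $M^*$, with $M$ contractible, such that the following hold for each one-ended, open $n$-manifold $N$.
\begin{enumerate}
\item If $N$ is not simply connected at infinity, then the end-sums of $M$ and $N$ realize continuum many proper homotopy types.
\item If $N$ is simply connected at infinity, then either the end-sums of $M^*$ and $N$ realize continuum many proper homotopy types, or else for every one-ended, open $n$-manifold $P$ all end-sums of $P$ and $N$ are proper homotopy equivalent.
\end{enumerate}
\end{theorem}

A contractible, open $n$-manifold that is simply connected at infinity is homeomorphic to $\R^n$, by Stallings~\cite{stallings} for $n\geq5$ and Freedman~\cite{freedman} for $n=4$. So part~(1) applies to \emph{every} other contractible, open $n$-manifold, and each of them gives a negative answer to Question~1.1 of~\cite{cgh}.

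Since $N$ is arbitrary, we do not compute invariants of individual end-sums. We show instead that, if there are fewer than continuum many types, then two end-sums along different rays have neighborhoods of infinity related by an equivalence that is the identity on a large compact set. In a suitable covering space, this equivalence fixes a large compact part of $N$ and carries the distant part of $N$ to another sheet. That forces $N$ to come apart: first its fundamental group at infinity, and then, in dimension four, its intersection form.

For $n\geq5$, we do not identify the manifolds with unique end-sums intrinsically.

\begin{question}
Let $n\geq5$, and suppose that end-sum with $N^n$ is always unique up to homeomorphism. Must $N$ be homeomorphic to an infinite connected sum of closed manifolds?
\end{question}

The paper is organized as follows. Section~\ref{sec:conv} fixes conventions. Section~\ref{sec:M} constructs $M$ and its rays. Section~\ref{sec:disp} produces the equivalence just described. Sections~\ref{sec:pi} and~\ref{sec:forms} apply it to fundamental groups and to intersection forms. Section~\ref{sec:main} proves the Main Theorem, and Section~\ref{sec:high} completes the proof of Theorem~\ref{thm:high}. Appendix~\ref{app} contains the lattice theory.

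\section{Conventions and End-Sum}\label{sec:conv}

\subsection{Conventions}
Manifolds are connected and oriented, and they are smooth unless called topological. Throughout, $n\geq4$. A manifold is \emph{open} if it is noncompact and has empty boundary. A \emph{ray} is a proper embedding of $[0,\infty)$. A \emph{neighborhood of infinity} is a set whose complement has compact closure. A one-ended manifold is \emph{simply connected at infinity} if each neighborhood of infinity contains a smaller one whose loops contract in the larger. In that case, van Kampen's theorem shows that the manifold has finitely generated fundamental group, as does each closed, connected submanifold neighborhood of infinity.

The \emph{infinite connected sum} $X_0\#X_1\#\cdots$ is formed from $\R^n$ by summing in the closed manifolds $X_j$ at a locally finite sequence of disjoint balls. Equivalently, punctured copies of the $X_j$ are glued in a chain.

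We use two consequences of general position in dimension $n\geq4$. Deleting a regular neighborhood of a graph does not change the fundamental group. Properly homotopic proper embeddings of a $1$-manifold are ambiently isotopic.

A subgroup $A\leq G$ is \emph{malnormal} if $A\cap gAg^{-1}=1$ for all $g\notin A$. Malnormality is transitive, and free factors are malnormal.

\subsection{End-sum}
Let $r\subset P$ and $s\subset N$ be rays in open $n$-manifolds, with closed regular neighborhoods $\nu r$ and $\nu s$. The \emph{end-sum} $(P,r)\csi(N,s)$ is the union of $P-\Int\nu r$ and $N-\Int\nu s$ along an orientation reversing diffeomorphism of their boundaries, which are copies of $\R^{n-1}$.

\begin{fact}[{\cite[\S4]{cg}}]\label{fact:cg}
In both the smooth and the topological categories, an end-sum in dimension $n\geq4$ depends only on the proper homotopy classes of the two rays. In a one-ended manifold that is simply connected at infinity, any two rays are properly homotopic.
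\end{fact}

\subsection{Adapted neighborhoods}
Let $s$ be a ray in a one-ended, open $n$-manifold $N$. A neighborhood of infinity $N_0$ is \emph{adapted} to $s$ if it is a closed, connected, codimension-$0$ submanifold, and $s$ starts outside $N_0$ and crosses $\partial N_0$ once, transversely. Arbitrarily small adapted neighborhoods exist~\cite[Lemma~5.1]{cgh}. We arrange that $\nu s\cap N_0=[0,\infty)\times D^{n-1}$ and put
\[
\wh N_0=N_0-\bigl([0,\infty)\times\Int D^{n-1}\bigr).
\]
The inclusion $\wh N_0\to N_0$ is bijective on $\pi_1$ and surjective on $H_2$. For a path connected neighborhood of infinity $O\subset N_0$, let $H(O,s)\leq\pi_1(N_0)$ be the image of $\pi_1(O)$, where a distant basepoint on $s$ is transported back along $s$.

\section{A Contractible Test Manifold}\label{sec:M}

Our manifold $M$ is the complement of an acyclic curve of the kind introduced by Case and Chamberlin~\cite{cc}. Let $G$ be the free group on $x$ and $y$.

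\begin{lemma}\label{lem:groups}
There are subgroups $G=G_0>G_1>\cdots$, each free of rank two and malnormal in $G$, and elements $\xi_i\in G_i$, such that $G_{i+1}\leq[G_i,G_i]$ and $\xi_i$ is not in the normal closure of $G_{i+1}$ in $G$.
\end{lemma}

\begin{proof}
Define $\sigma:G\to[G,G]$ by
\[
\sigma(x)=xy^3x^{-1}y^{-1}x^{-1}y^{-2}x,\qquad \sigma(y)=yx^3y^{-1}x^{-1}y^{-1}x^{-2}y.
\]
The wedge of two circles labeled by these words immerses in the rose with petals $x$ and $y$, so $\sigma$ is injective. The wedge contains exactly one path labeled $x^3$ and exactly one labeled $y^3$, and every essential loop traverses one of them.

Let $T$ be the minimal $\sigma(G)$-invariant subtree of the Cayley tree of $G$. If $h\neq1$ and $g^{-1}hg$ both lie in $\sigma(G)$, then the axis of $h$ contains a segment $I$ labeled $x^3$ or $y^3$, and both $I$ and $g^{-1}I$ lie in $T$. The segments of $T$ with this label form one $\sigma(G)$-orbit, so $g\in\sigma(G)$. Thus $\sigma(G)$ is malnormal, and hence so is each $\sigma^m(G)$.

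The group $\sigma^m(G)$ lies in the $m$th derived subgroup $G^{(m)}$, and the derived subgroups of a free group have trivial intersection. Choose $0=m_0<m_1<\cdots$ with $\sigma^{m_i}(x)\notin G^{(m_{i+1})}$. Put $G_i=\sigma^{m_i}(G)$ and $\xi_i=\sigma^{m_i}(x)$.
\end{proof}

Choose regular neighborhoods $T_0,T_1,\ldots$ of figure eights in $S^n$, with $T_{i+1}\subset\Int T_i$, that realize the inclusions $G_{i+1}<G_i$. More precisely, there are points $p_i\in\partial T_i$ and paths $\lambda_i$ from $p_i$ to $p_{i+1}$ in $T_i-\Int T_{i+1}$ that identify $\pi_1(T_i,p_i)$ with $G_i\leq G=\pi_1(T_0,p_0)$. Define
\[
M=S^n-\bigcap_iT_i,\qquad M_i=M\cap T_i.
\]
The $M_i$ are connected, cofinal neighborhoods of infinity, so $M$ is one-ended. General position gives $\pi_1(M_i)=G_i$ and $\pi_1(M)=1$. The restrictions $H^1(T_i)\to H^1(T_{i+1})$ vanish, so $M$ is acyclic by Alexander duality. Hence $M$ is contractible. It omits a point of $S^n$, so it lies in $\R^n$.

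For each sequence $a=(a_0,a_1,\ldots)$ of zeros and ones, choose a ray $r_a\subset M$ that starts outside $T_0$, meets each $\partial T_i$ transversely and only at $p_i$, and runs from $p_i$ to $p_{i+1}$ in the homotopy class of $\xi_i^{a_i}\lambda_i$. These rays and their regular neighborhoods are taken to agree until they have entered $T_0$. Each $M_i$ is adapted to $r_a$, and we write $\wh M_{a,i}$ for $M_i$ with the open tube about $r_a$ deleted. Then
\[
G_{a,i}:=H(M_i,r_a)=u_{a,i}\,G_i\,u_{a,i}^{-1},\qquad\text{where }u_{a,i}=\xi_0^{a_0}\xi_1^{a_1}\cdots\xi_{i-1}^{a_{i-1}}.
\]

Given a ray $s$ in a one-ended, open $n$-manifold $N$, call the pair $(N,s)$ \emph{sparse} if the end-sums $(M,r_a)\csi(N,s)$ realize fewer than continuum many proper homotopy types. In that case, one type occurs for uncountably many $a$.

\section{Displacing a Summand}\label{sec:disp}

We begin with a proper version of Mather's argument~\cite{mather} for counting homotopy types.

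\begin{lemma}\label{lem:count}
Let $S$ be a connected, locally finite simplicial complex. Consider all subcomplexes $U$ that are neighborhoods of infinity in locally finite complexes proper homotopy equivalent to $S$. These $U$ have only countably many proper homotopy types.
\end{lemma}

\begin{proof}
Let $U\subset S'$, let $f:S'\to S$ and $g:S\to S'$ be proper homotopy inverses, and let $h$ be a proper homotopy from the identity to $gf$. Choose a subcomplex neighborhood of infinity $V\subset S$ with $g(V)\subset U$. Write $U$ as a union of subcomplexes $W\cup U'$, where $W$ is finite, $f(U')\subset V$, and $h(U'\times I)\subset U$. Put $E=W\cap U'$ and form the double mapping cylinder
\[
Y=W\cup(E\times I)\cup_{f|E}V.
\]
Identify $U$, up to proper homotopy equivalence, with $W\cup(E\times I)\cup U'$. Let $i:U\to Y$ be $f$ on $U'$ and the identity elsewhere. Let $p:Y\to U$ be the identity on $W$, the homotopy $h$ on $E\times I$, and $g$ on $V$. Then $h$ provides a proper homotopy $pi\simeq\mathrm{id}_U$. Outside a compact set, $ip$ equals $fg$. So $ip$ is properly homotopic to a map that is the identity outside a compact set.

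There are countably many possibilities for $V$, for the finite pair $(W,E)$, and for the homotopy class of $f|E:E\to V$. Thus $Y$ may be taken, up to proper homotopy equivalence rel $V$, from a countable list. For each $Y$, simplicial approximation shows that the self-maps equal to the identity outside a compact set lie in countably many proper homotopy classes. Finally, suppose that $(U_1,i_1,p_1)$ and $(U_2,i_2,p_2)$ give the same $Y$ and that $i_1p_1\simeq i_2p_2$ properly. Then $p_2i_1$ and $p_1i_2$ are proper homotopy inverses.
\end{proof}

Fix a pair $(N,s)$ and an adapted neighborhood $N_0$, and let $H=\pi_1(N_0)$. The end-sum $(M,r_a)\csi(N,s)$ contains the neighborhood of infinity
\[
U_a=\wh M_{a,0}\cup\wh N_0,
\]
where the two pieces meet along the seam $[0,\infty)\times S^{n-2}$. The compact boundary $\partial U_a$ does not depend on $a$. Let $\rho(t)=(t,*)$ be a ray in the seam, and use $\rho(0)$ as the basepoint. The seam is simply connected, so $\pi_1(U_a)=G*H$.

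\begin{proposition}\label{prop:disp}
Suppose that $(N,s)$ is sparse, and let $C\subset\wh N_0$ be compact. Then there are sequences $a\neq b$ and a proper homotopy equivalence $f:U_a\to U_b$ that is the identity on $\partial U_a\cup C$. Moreover, there are a quotient $\Gamma$ of $G$, an element $\gamma\neq1$ of $\Gamma$, and a connected neighborhood of infinity $R\subset U_b$ containing $\wh N_0$, such that:
\begin{enumerate}
\item the image of $\pi_1(R)$ in $\Gamma*H$ is $H$;
\item for all large $t$, the path $f\circ\rho|[0,t]$, followed by a path in $R$ to the basepoint, represents an element of the coset $\gamma H\subset\Gamma*H$.
\end{enumerate}
\end{proposition}

\begin{proof}
Enlarge $C$ so that $D=\partial U_a\cup C$ is a compact polyhedron. It does not depend on $a$. By Lemma~\ref{lem:count}, uncountably many $U_a$ admit proper homotopy equivalences $f_a$ to one complex $U$. There are only countably many homotopy classes of maps $D\to U$, so $f_a|D\simeq f_b|D$ for some $a\neq b$. Compose $f_a$ with an inverse of $f_b$ and use homotopy extension to obtain $f$. As $\partial U_a$ carries $G$, the automorphism $f_*$ of $G*H$ is the identity on $G$.

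Let $k-1$ be the first index at which $a$ and $b$ differ. Let $\Gamma$ be the quotient of $G$ by the normal closure of $G_k$. The element $v=u_{a,k}u_{b,k}^{-1}$ is conjugate to $\xi_{k-1}^{\pm1}$, so its image $\gamma\in\Gamma$ is nontrivial. Put $R=\wh M_{b,k}\cup\wh N_0$. The image of $\pi_1(R)$ in $G*H$ is $J=G_{b,k}*H$, which proves~(1).

By properness, $f(\wh M_{a,l})\subset R$ for some $l\geq k$. Let $t$ be so large that $\rho(t)\in\wh M_{a,l}$, and let $w\in G*H$ be the class of the loop in~(2). Then
\[
G_{a,l}=f_*(G_{a,l})\leq wJw^{-1},\qquad\text{and also}\qquad G_{a,l}\leq G_{a,k}=vG_{b,k}v^{-1}.
\]
So, with $c=v^{-1}w$, there is a nontrivial $g\in G_{b,k}$ such that $c^{-1}gc\in J$. A cyclically reduced word in $J$ is cyclically reduced in $G*H$. Hence $c^{-1}gc$ is conjugate into $G_{b,k}$ by some $j\in J$. As $G_{b,k}$ is malnormal in $G*H$, we get $cj\in G_{b,k}$. Thus $w\in vJ$, which proves~(2).
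\end{proof}

\begin{corollary}\label{cor:theta}
Suppose that $(N,s)$ is sparse, and let $A\leq H$ be finitely generated. Then there are a group $\Gamma$, an element $\gamma\neq1$ of $\Gamma$, and a homomorphism $\theta:H\to\Gamma*H$ such that:
\begin{enumerate}
\item $\theta$ is the identity on $A$;
\item $\theta(H(O,s))\leq\gamma H\gamma^{-1}$ for all sufficiently small $O$;
\item the composition of $\theta$ with the retraction $\Gamma*H\to H$ that kills $\Gamma$ is an automorphism of $H$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:disp} with $C$ containing loops that generate $A$. Let $\theta$ be $f_*|H$ followed by the quotient map $G*H\to\Gamma*H$. Then~(1) is clear. Item~(3) holds because $f_*$ is an automorphism fixing $G$. If $O$ is small, then its loops can be pushed into $\wh N_0\cap f^{-1}(R)$, and~(2) follows from the two items of the proposition.
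\end{proof}

\section{The Fundamental Group at Infinity}\label{sec:pi}

This section proves Theorem~\ref{thm:high}(1). The ray in $N$ must be chosen with care. For example, an infinite connected sum of copies of $S^1\times S^{n-1}$ is not simply connected at infinity, but it forms a sparse pair with a straight ray. We use a ray that is tangled in a way detected by Fox's $3$-colorings.

\begin{theorem}\label{thm:pi}
If $(N,s)$ is sparse for every ray $s\subset N$, then $N$ is simply connected at infinity.
\end{theorem}

\begin{proof}
Suppose not, and fix a ray $s$. There are cofinal adapted neighborhoods $N_0\supset N_1\supset\cdots$ such that every subgroup $H^m=H(N_m,s)$ of $H=\pi_1(N_0)$ is nontrivial.

The maps $\theta$ of Corollary~\ref{cor:theta} are injective, and $H$ and $\gamma H\gamma^{-1}$ generate their free product in $\Gamma*H$. So, for each finitely generated $A\leq H$, we have $\fg{A,H^m}=A*H^m$ for all large $m$. We may therefore choose inductively nontrivial elements $c_m\in H^m$ that generate the free product of the cyclic groups $\fg{c_m}$. The elements $g_m=c_{2m}c_{2m+1}\in H^m$, for $m\geq0$, are then a basis of a free subgroup $F\leq H$. Define $\chi:F\to\{\pm1\}$ by $\chi(g_m)=-1$ for all $m$.

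Form a new ray $s'$ that follows $s$ but, just after entering each $N_m$, runs around a loop in $N_m$ representing $g_{m+1}g_m$. Then $N_0$ is adapted to $s'$, and
\[
H(N_m,s')=w_mH^mw_m^{-1},\qquad\text{where }w_m=(g_1g_0)(g_2g_1)\cdots(g_mg_{m-1}).
\]
Apply Corollary~\ref{cor:theta} to $(N,s')$ with $A=\fg{g_0}$. For some $m$, we obtain
\begin{equation}\label{eq:fix}
\theta(g_0)\in H\qquad\text{and}\qquad\theta(w_mg_mw_m^{-1})\in\gamma H\gamma^{-1}.
\end{equation}

Let $F$ act through $\theta$ on the Bass--Serre tree of $\Gamma*H$, with edges oriented invariantly. The vertices $p=H$ and $q=\gamma H$ are joined to the vertex $\Gamma$ by distinct edges $e$ and $e'$. By Corollary~\ref{cor:theta}(3), the vertex $\Gamma$ has trivial stabilizer in $F$. So $e$ has trivial stabilizer, and $e'$ is not in the $F$-orbit of $e$. Define a $1$-cochain with values in $\Z/3$ by sending $ge$ to $\chi(g)$ for $g\in F$, and all other edges to zero. It is the coboundary of a function $\omega$ on the vertices, and $\omega(p)\neq\omega(q)$.

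For each $g\in F$, the function $z\mapsto\omega(gz)-\chi(g)\omega(z)$ has zero coboundary, so it is a constant $d(g)$. Hence $\omega$ is equivariant for the affine action $g\cdot t=\chi(g)t+d(g)$ of $F$ on $\Z/3$. Each $g_j$ acts as a reflection $t\mapsto2z_j-t$, whose only fixed point is $z_j$. So $g_{j+1}g_j$ translates by $2(z_{j+1}-z_j)$, and $w_m$ translates by $2(z_m-z_0)$. The only fixed point of $w_mg_mw_m^{-1}$ is therefore
\[
z_m+2(z_m-z_0)=z_0\in\Z/3.
\]
By~\eqref{eq:fix}, $g_0$ fixes $p$ and $w_mg_mw_m^{-1}$ fixes $q$. Thus $\omega(p)=z_0=\omega(q)$, a contradiction.
\end{proof}

\section{Intersection Forms and Infinite Connected Sums}\label{sec:forms}

In this section, $n=4$ and $N$ is one-ended and simply connected at infinity. Finitely many surgeries on circles turn $N$ into a simply connected manifold $N'$ that agrees with $N$ outside a compact set. Let $\Lambda=H_2(N')$, equipped with its intersection form. Terminology for lattices is explained in Appendix~\ref{app}.

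\subsection{Splitting the form}

\begin{lemma}\label{lem:wu}
The lattice $\Lambda$ is weakly unimodular.
\end{lemma}

\begin{proof}
Let $k$ be $\Z$ or $\Z/p$. By Poincar\'e duality, the adjoint $\Lambda\otimes k\to\operatorname{Hom}(\Lambda,k)$ of the form is the natural map $H^2_c(N';k)\to H^2(N';k)$. Its kernel is a quotient of the end-cohomology group $\varinjlim_KH^1(N'-K;k)$, which vanishes. So $\Lambda$ is torsion-free, and each $x\neq0$ has $x\cdot\Lambda=d\Z$ with $d>0$. If a prime $p$ divides $d$, then $x\in p\Lambda$. Induction on $d$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:split}
If $(N,s)$ is sparse, then $\Lambda$ is an orthogonal sum of finitely generated unimodular lattices.
\end{proposition}

\begin{proof}
If $b^+(\Lambda)=b^-(\Lambda)=\infty$, then Lemma~\ref{lem:indef} applies. Otherwise, we may assume by symmetry that $b^-(\Lambda)$ is finite. Choose an adapted neighborhood $N_0$, common to $N$ and $N'$, that misses cycles spanning a maximal negative definite subspace of $\Lambda\otimes\Q$. The orthogonal complement of that subspace is positive semidefinite and nondegenerate. So the image $L$ of $H_2(N_0)$ in $\Lambda$ is positive definite. In particular, $L$ is the quotient of $H_2(\wh N_0)$ by the radical of its form.

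\smallskip
\emph{Claim: every component of $L$, in the sense of Lemma~\ref{lem:def}, has finite rank.}

Suppose that a component $L_\alpha$ has infinite rank. Choose a compact, connected $C\subset\wh N_0$ that contains the basepoint and carries both $H=\pi_1(N_0)$ and an irreducible vector $z\in L_\alpha$. Let $f$, $\Gamma$, $\gamma$, and $R$ be as in Proposition~\ref{prop:disp}. Now $f_*$ is the identity of $G*H$. So $f$ has a based lift $\wt f:\wt U_a\to\wt U_b$ to the covers determined by the map $G*H\to\Gamma$ that kills $H$. This lift is a proper map and a homotopy equivalence. It is the identity on the boundary, so it has degree one. Hence $\wt f_*$ is an isometry of intersection forms.

The cover $\wt U_a$ is the union of a cover of $\wh M_{a,0}$ and disjoint copies $g\wh N_0$, for $g\in\Gamma$, glued along simply connected seams. By Mayer--Vietoris, the second homology groups of these pieces generate $H_2(\wt U_a)$, and they are mutually orthogonal. The form of the first piece vanishes, since that piece lies in a cover of $T_0$ and such a cover has $H_2=0$. Therefore the quotient of $H_2(\wt U_a)$ by its radical is the orthogonal sum $\bigoplus_{g\in\Gamma}gL$. The same holds for $\wt U_b$. We identify $L$ and $\wh N_0$ with the copies indexed by $g=1$.

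The isometry $\wt f_*$ of $\bigoplus gL$ fixes $z$, so it preserves $L_\alpha$ by Lemma~\ref{lem:def}. On the other hand, choose a connected subcomplex neighborhood of infinity $O\subset\wh N_0$ with $f(O)\subset R$. By Proposition~\ref{prop:disp}, the preimage of $R$ in $\wt U_b$ consists of disjoint copies $gR\supset g\wh N_0$, and $\wt f(O)\subset\gamma R$. The map $H_2(O)\to L$ has finitely generated cokernel, so $O$ carries a nonzero $z'\in L_\alpha$. Then $\wt f_*(z')$ is a nonzero element of $L$ represented by a cycle disjoint from $\wh N_0$. It is therefore orthogonal to $L$. This contradicts definiteness and proves the claim.

\smallskip
Let $K$ be the closure of $N'-N_0$, and let $E\subset\Lambda\otimes\Q$ be the image of $H_2(K;\Q)$. The exact sequence $H_2(N_0)\to\Lambda\to H_2(K,\partial K)$ and duality in $K$ show that $L\otimes\Q=E^\perp$, and that $\Lambda=A+L$ for some finitely generated $A$. As $L$ is definite, $E\cap E^\perp=0$. So $\Lambda\otimes\Q$ is the orthogonal sum of $E$ and $L\otimes\Q$. It follows that $A$ is orthogonal to all but finitely many components of $L$. Grouping the exceptional components with $A$ expresses $\Lambda$ as an orthogonal sum of finitely generated lattices. These are unimodular by Lemma~\ref{lem:wu}.
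\end{proof}

\subsection{Realizing the splitting}

We use two theorems of Freedman.

\begin{fact}[{\cite{freedman}, \cite[Thm.~10.1]{fq}}]\label{fact:closed}
Each finitely generated unimodular lattice is the form of a closed, simply connected topological $4$-manifold. The Kirby--Siebenmann invariant is determined by the form if the form is even, and may be prescribed if it is odd. Each isometry between the forms of two such manifolds with equal Kirby--Siebenmann invariants is induced by a homeomorphism.
\end{fact}

The Kirby--Siebenmann invariant is additive, and one of the summands in any orthogonal splitting of an odd form is odd. So every orthogonal splitting of the form of such a manifold is induced by a connected sum decomposition.

\begin{fact}[{\cite[\S10]{freedman}, \cite[\S7.3]{fq}}]\label{fact:hcob}
A topological proper $h$-cobordism between open $4$-manifolds that are simply connected, one-ended, and simply connected at infinity is homeomorphic to a product.
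\end{fact}

The next proof follows Wall's method~\cite{wall} of building an $h$-cobordism from a stable equivalence.

\begin{proposition}\label{prop:realize}
If $\Lambda=\bigoplus_jB_j$ is an orthogonal sum of finitely generated unimodular lattices, then $N'$ is homeomorphic to an infinite connected sum of closed, simply connected topological $4$-manifolds.
\end{proposition}

\begin{proof}
\emph{Step 1: a stabilization of $N'$ is an infinite connected sum.}
Exhaust $N'$ by compact, connected submanifolds with connected complements. Their boundaries $V_m$ are connected because $H_1(N')=0$. In each $V_m$, choose a framed link on which surgery yields $S^3$. Let $N^+$ be the result of surgery on $N'$ along all of these circles, with framings completed by the normal to $V_m$. Each $V_m$ becomes a separating $3$-sphere, so $N^+=Y_1\#Y_2\#\cdots$ for closed manifolds $Y_m$.

As $N'$ is simply connected and simply connected at infinity, the circles bound a locally finite family of singular disks. We can arrange that their framings extend over these disks, as follows. Suppose first that every neighborhood of infinity contains a singular $2$-sphere on which $w_2\neq0$. Then we add such spheres to the disks where needed. Otherwise, some neighborhood of infinity has spin universal cover, and a smaller neighborhood lifts to that cover and so is spin. Discard finitely many $V_m$ so that all circles and disks may be taken in the spin neighborhood. Every closed spin $3$-manifold bounds a spin manifold made of one $0$-handle and some $2$-handles~\cite[\S5.7]{gs}. So we may choose the links to have framings compatible with the spin structure, and these extend over the disks.

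Pushing intersections off the boundaries makes the disks embedded and disjoint. Hence $N^+$ is the connected sum of $N'$ with a locally finite family of copies of $S^2\times S^2$. In particular, each $Y_m$ is simply connected. Let $\alpha_i$ and $\beta_i$ be the two factor spheres in the $i$th copy of $S^2\times S^2$, and let $P_i$ be the lattice they span. Then $H_2(N^+)=\bigoplus_jB_j\oplus\bigoplus_iP_i$.

\smallskip
\emph{Step 2: recutting.}
Put $E_m=H_2(Y_1\#\cdots\#Y_m)$. After grouping consecutive $Y_m$, we may assume that $E_m\subset E'_m\subset E_{m+1}$, where each $E'_m$ is a sum of finitely many $B_j$ and $P_i$. Each of these unimodular lattices is an orthogonal summand of the next. By Fact~\ref{fact:closed}, $Y_{m+1}$ splits as a connected sum according to the splitting of its form determined by $E'_m$. Locally flat balls are unique up to ambient isotopy, so we may assume that the two balls deleted from $Y_{m+1}$ lie in the appropriate summands.

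The new separating spheres cut $N^+$ into summands whose forms are sums of finitely many $B_j$ and $P_i$. By Fact~\ref{fact:closed} again, the $m$th summand is the connected sum of a simply connected manifold $X_m$ and one copy of $S^2\times S^2$ for each of its $P_i$. Moreover, the factor spheres $\alpha'_i$ and $\beta'_i$ of that copy may be taken homologous to $\alpha_i$ and $\beta_i$. Thus $N^+$ is also a stabilization of $X=X_1\#X_2\#\cdots$.

The punctured tails $Y_m\#Y_{m+1}\#\cdots$ are cofinal neighborhoods of infinity. They are simply connected, and their second homology injects into $H_2(N^+)$. By the Hurewicz theorem, the families $\{\alpha_i\}$ and $\{\alpha'_i\}$ are properly homotopic, and so are $\{\beta_i\}$ and $\{\beta'_i\}$.

\smallskip
\emph{Step 3: destabilizing.}
Attach $3$-handles to $N^+\times[0,1]$ along the spheres $\beta_i\times0$ and $\alpha'_i\times1$. The result $W$ is a cobordism from $N'$ to $X$. Replacing the $\alpha'_i$ by the $\alpha_i$ does not change the proper homotopy type of $W$ rel $N'$. After that replacement, the handles cancel in pairs. So $N'\to W$ is a proper homotopy equivalence. Replacing instead the $\beta_i$ by the $\beta'_i$ shows the same for $X\to W$. By Fact~\ref{fact:hcob}, $N'$ is homeomorphic to $X$.
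\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

Let $M$ be the manifold of Section~\ref{sec:M} with $n=4$. Suppose that~(2) fails for $N$. Then $(N,s)$ is sparse for every ray $s$, so $N$ is simply connected at infinity by Theorem~\ref{thm:pi}. By Propositions~\ref{prop:split} and~\ref{prop:realize}, $N'$ is homeomorphic to an infinite connected sum of closed, simply connected manifolds. A sufficiently distant tail of this sum lies in $N$. Capping the rest of $N$ with a ball gives the summand $X_0$, and~(1) holds.

Conversely, suppose that~(1) holds. View $N$ as $\R^4$ with the $X_j$ summed in at balls in the open upper half-space. Then $N$ is simply connected at infinity. By Fact~\ref{fact:cg}, every end-sum $(P,r)\csi(N,s)$ is homeomorphic to one in which $\nu s$ is the lower half-space. That end-sum is $P$ with the $X_j$ summed in at a locally finite sequence of disjoint balls. As $P$ is one-ended, any two such sequences are joined term by term by a locally finite family of arcs, and so are ambiently isotopic. Hence all end-sums of $P$ and $N$ are homeomorphic. Taking $P=M$ shows that~(2) fails. \qed

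\begin{example}
Simple connectivity at infinity does not suffice for uniqueness. Let $K_m$ be the linear plumbing of $m$ disk bundles over $S^2$ with Euler number $2$, and let $N$ be the open manifold exhausted by the $K_m$. The region between $\partial K_m$ and $\partial K_{m+1}$ is obtained from either side by attaching one $2$-handle. Its fundamental group is a quotient of both $\Z/(m+1)$ and $\Z/(m+2)$, so it is trivial. Thus $N$ is simply connected at infinity. However, the zero sections are irreducible vectors that generate the definite lattice $H_2(N)$ and lie in a single component of infinite rank. So $N$ fails~(1), and therefore satisfies~(2).
\end{example}

\section{Higher Dimensions}\label{sec:high}

It remains to prove Theorem~\ref{thm:high}(2). We build $M^*$ around a graph that equivalences cannot move. An equivalence can then be cut along that graph and transplanted into any other manifold.

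\subsection{A rigid group}
Let $\Delta$ be the ray $[0,\infty)$ with two loops $x_j$ and $t_j$ attached at each integer $j$, and let $\Phi=\pi_1(\Delta)$. The \emph{marked words of level $j$} are
\[
t_j,\qquad t_jt_{j+1},\qquad t_jt_{j+2},\qquad t_j\,x_jt_{j+3}x_j^{-1},\qquad t_{j+4}\,x_jt_jx_j^{-1}.
\]
Let $\Pi$ be obtained from $\Phi$ by adding, for each marked word $u$, a generator $y_u$ and the relation $uy_uu^{-1}=y_u^2$. Let $\Pi_i$ be defined by the generators and relations of level at least $i$. Killing the other generators shows that $\Pi_i$ is a retract of $\Pi$. Similarly, $\Phi$ is a retract of $\Pi$.

\begin{lemma}\label{lem:rigid}
Let $H$ be any group. The centralizer of $t_j$ in $\Pi*H$ is $\fg{t_j}$. Each automorphism $\phi$ of $\Pi*H$ with $\phi(H)=H$ agrees on $\Phi$ with an inner automorphism.
\end{lemma}

\begin{proof}
The group $\Pi*H$ is a tree of groups with central vertex $\Phi$. One leaf is $H$, attached along the trivial group. The others are the groups $B_u=\fg{u,y_u}$, attached along $\fg u$. The group $B_u$ acts affinely on $\Z[1/2]$, with $u$ acting as $z\mapsto2z$. This shows that $\fg u$ is malnormal in $B_u$, and that any element of $B_u$ conjugating a nontrivial element to its square is conjugate to $u$. The marked words represent primitive homology classes that are distinct up to sign. So distinct edges at a $\Phi$-vertex of the Bass--Serre tree also have stabilizers with trivial intersection. Thus no nontrivial element fixes two edges, and the first assertion follows.

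The element $\phi(y_u)$ is conjugate to its square, so it is elliptic. Neither it nor its square fixes a $\Phi$-vertex, since $\Phi$ is a free retract. Neither fixes an $H$-vertex, since $\phi(H)=H$. So they fix the same single vertex, of some type $B_{u'}$, and $\phi(u)$ fixes that vertex as well. Hence $\phi(u)$ is conjugate to $u'$. The same applies to $\phi^{-1}$, so $\phi$ permutes the conjugacy classes of marked words.

In homology, the $t_j$ are the marked classes that are not sums of two marked classes. The other marked classes are the $t_i+t_j$ with $0<|i-j|\leq4$. The graph on $\Z_{\geq0}$ with these edges has no nontrivial automorphism. So $\phi$ fixes the conjugacy class of every marked word.

A conjugate of a marked word $u$ fixes exactly one $\Phi$-vertex and one $B_u$-vertex. Two elliptic elements with elliptic product have a common fixed vertex~\cite[I.6.5]{serre}. It follows that all $\phi(t_j)$ and all $\phi(x_jt_{j+3}x_j^{-1})$ fix the same $\Phi$-vertex. Then each $\phi(x_j)$ fixes it too. So, after a conjugation, $\phi(\Phi)\leq\Phi$ and $\phi(t_j)=g_jt_jg_j^{-1}$ with $g_j\in\Phi$.

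Comparing cyclically reduced words in $\Phi$ gives the following: if $i\neq j$, $h\in\{1,x_k\}$, and $t_igt_jg^{-1}$ is conjugate to $t_iht_jh^{-1}$, then $g\in\fg{t_i}h\fg{t_j}$. So any three consecutive cosets $g_j\fg{t_j}$ meet pairwise. They are lines in the Cayley tree, any two of which share at most one point. Hence all of these cosets pass through one point. After another conjugation, $\phi(t_j)=t_j$ for all $j$. Finally, $\phi(x_j)\in\fg{t_j}x_j\fg{t_{j+3}}\cap\fg{t_{j+4}}x_j\fg{t_j}=\{x_j\}$.
\end{proof}

\subsection{Cutting along a graph}
Let $Q$ be the oriented $n$-dimensional handlebody with spine $\Delta$.

\begin{lemma}\label{lem:cut}
Let $Q$ be properly embedded, preserving orientation, in open $n$-manifolds $S$ and $S'$. Let $f:S\to S'$ be a proper homotopy equivalence of degree one such that $f|\Delta$ is properly homotopic to the inclusion. Then $f$ is properly homotopic to a map that restricts to a diffeomorphism $g:Q\to Q$ and to a proper homotopy equivalence $S-\Int Q\to S'-\Int Q$. Moreover, $g$ preserves orientation and is properly homotopic to the identity.
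\end{lemma}

\begin{proof}
Since $f$ is a proper homotopy equivalence, any locally finite family of paths in $S'$, with endpoints lifted to $S$, is properly homotopic rel endpoints to the image of a locally finite family of paths in $S$. All of the following choices can therefore be made locally finite.

Make $f$ transverse to the vertices of $\Delta$. The signs of the preimages of each vertex sum to one. Join pairs of opposite sign by disjoint arcs whose images are null-homotopic loops, and cancel the pairs by Hopf's procedure (see~\cite{epstein}). Now $f$ may be taken to be a diffeomorphism over the $0$-handles of $Q$.

Next, make $f$ transverse to the edges. The preimage of an edge is an arc together with finitely many circles. Join each circle to that arc by an arc $\tau$ whose image is homotopic rel endpoints into the edge. As $n\geq4$, we may assume that the interior of $\tau$ misses $f^{-1}(\Delta)$ and that the interior of the homotopy misses $\Delta$. So we can change $f$ near $\tau$, without changing $f^{-1}(\Delta)$, until it sends $\tau$ into the tube about the edge. By the Pontryagin--Thom construction, a further homotopy near $\tau$ replaces the preimage by its oriented band sum along $\tau$. The preimage of each edge is now an arc, so we may assume that $f^{-1}(Q)\to Q$ is a diffeomorphism. Its inverse is properly homotopic to the given embedding $Q\to S$. Hence an ambient isotopy carries $f^{-1}(Q)$ to $Q$, handle by handle. This produces $g$.

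It remains to treat the map of complements. Use a mapping cylinder to replace it by an inclusion $C\subset C'$ of finite dimensional, locally finite complexes, with $Q$ attached along $\partial Q\subset C$. Then $C\cup Q\to C'\cup Q$ is a proper homotopy equivalence, and $Q$ is built from $\partial Q$ using cells of dimension at least three.

Suppose that $(C',C)$ has no cells of dimension less than $k$. Its $k$-cells can be compressed into $C\cup Q$ within a locally finite family of finite, connected subcomplexes $K\subset C'\cup Q$. If $k\leq1$, then cellular approximation moves these compressions off $\Int Q$. If $k\geq2$, then homotopy excision~\cite[Thm.~4.23]{hatcher} shows that
\[
\pi_k(K\cap C',K\cap C)\to\pi_k(K,K\cap(C\cup Q))
\]
is injective. In either case, the $k$-cells compress properly into $C$ within $C'$. So they may be traded for $(k+2)$-cells without changing the proper homotopy type rel $C$ (see~\cite{siebenmann}). Continuing past the original dimension of $C'$ and applying cellular approximation gives a proper deformation retraction of $C'$ to $C$.
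\end{proof}

\subsection{Proof of Theorem~\ref{thm:high}}
Part~(1) is Theorem~\ref{thm:pi}. To construct $M^*$, perform in $\Int Q$, for each marked word $u$, a $0$-surgery creating $y_u$ and then a surgery on a circle representing $uy_uu^{-1}y_u^{-2}$. For words of level $j$, use the part of $Q$ lying over $[j,j+4]$ and its loops. Call the result $Z$, and define
\[
M^*=Z\cup_\partial(-Q).
\]
Then $\pi_1(M^*)=\Pi$. The part of $M^*$ lying over $[i-\frac12,\infty)$, with the surgery regions of lower level deleted, has fundamental group $\Pi_i$. These parts are connected, cofinal neighborhoods of infinity. From now on, $\Delta\subset M^*$ denotes the spine of the second half $-Q$.

For each binary sequence $a$, let $r^*_a\subset\Int Z$ be a ray that misses the surgery regions and follows $[0,\infty)$, going once around $x_j$ exactly when $a_j=1$. Let $N$ be simply connected at infinity. By Fact~\ref{fact:cg}, the choice of a ray $s\subset N$ is immaterial. Put $Z_a=(Z,r^*_a)\csi(N,s)$ and $S_a=Z_a\cup(-Q)$. Then $\pi_1(S_a)=\Pi*H$, where $H=\pi_1(N)$ is finitely generated.

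Suppose that the $S_a$ realize fewer than continuum many proper homotopy types. Then uncountably many of them admit based proper homotopy equivalences to one manifold, all with the same degree and the same effect on $H$. So there are $a$ and $b$, with $(a_j,b_j)=(0,1)$ for infinitely many $j$, and a proper homotopy equivalence $f:S_a\to S_b$ of degree one with $f_*(H)=H$. By Lemma~\ref{lem:rigid}, $f|\Delta$ is homotopic to the inclusion.

\smallskip
\emph{Claim: this homotopy can be chosen proper.}

Choose cofinal adapted neighborhoods $N_i\subset N$ such that loops in $N_{i+1}$ contract in $N_i$. Then $S_b$ has connected, cofinal neighborhoods of infinity $O_i$ with $\pi_1(O_i)=\Pi_i*\pi_1(N_i)$. For $i\geq1$, the image of this group in $\Pi*H$, based along $[0,\infty)\subset\Delta$, is $\Pi_i$. Also, a loop in $O_{i+1}$ that contracts in $S_b$ contracts in $O_i$.

Fix $i\geq1$. For large $j$, the loop $t_j$ and its image under $f$ both lie in $O_i$. The track of the vertex $j$, closed up by a path in $O_i$, then gives an element $c$ with $c^{-1}t_jc\in\Pi_i$. Let $\bar c$ be the image of $c$ under the retraction $\Pi*H\to\Pi_i$. Then $c\bar c^{-1}$ commutes with $t_j$, so $c\in\Pi_i$ by Lemma~\ref{lem:rigid}. Thus the track is homotopic rel endpoints into $O_i$. The tracks of the vertices can therefore be made locally finite. With the edges of $\Delta$ and their images, they form a locally finite family of null-homotopic loops, and these bound a locally finite family of disks. The claim follows.

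\smallskip
Lemma~\ref{lem:cut} now gives a proper homotopy equivalence $Z_a\to Z_b$ that restricts on the boundary to $g|\partial Q$. Here $g$ is an orientation preserving diffeomorphism of $Q$ that is properly homotopic to the identity.

Let $r$ and $r'$ be rays in a one-ended, open $n$-manifold $P$. Choose a locally finite family of paths $\kappa_m$ from $r(m)$ to $r'(m)$. Let $j_0<j_1<\cdots$ be the indices with $(a_j,b_j)=(0,1)$. Define a proper map $\Delta\to P$ as follows. Send $[0,\infty)$ monotonically along $r$ with $j_m\mapsto r(m)$. Send $x_{j_m}$ to the loop
\[
\kappa_m\cdot r'|[m,m+1]\cdot\kappa_{m+1}^{-1}\cdot(r|[m,m+1])^{-1},
\]
and send all other loops to constants. This map is properly homotopic to the restriction of an orientation preserving proper embedding $e:Q\to P$. The rays $e\circ r^*_a$ and $e\circ r^*_b$ are properly homotopic to $r$ and $r'$, respectively.

Replacing $e(Q)$ by $Z$ performs our surgeries on $P$. The images of the marked words are properly null-homotopic. So the surgery circles are ambiently isotopic to circles representing the $y_u^{-1}$, each of which passes once over its own $1$-handle and over no other. Hence the trace of the surgeries is a product, and
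\[
(P-\Int e(Q))\cup_eZ_b\approx(P,r')\csi(N,s).
\]
The embedding $e\circ g$ is properly homotopic to $e$, so in the same way
\[
(P-\Int e(Q))\cup_{e\circ g}Z_a\approx(P,r)\csi(N,s).
\]
The equivalence $Z_a\to Z_b$ extends by the identity to a proper homotopy equivalence between these two manifolds. As $P$, $r$, and $r'$ were arbitrary, the theorem is proved. \qed

\appendix

\section{Infinitely Generated Lattices}\label{app}

A \emph{lattice} is a countable, torsion-free abelian group $\Lambda$ with a symmetric bilinear form taking values in $\Z$. Let $b^+(\Lambda)$ and $b^-(\Lambda)$ be the suprema of the dimensions of the positive and the negative definite subspaces of $\Lambda\otimes\Q$. Call $\Lambda$ \emph{weakly unimodular} if each nonzero element is a multiple of an element $x$ with $x\cdot\Lambda=\Z$. This property passes to orthogonal summands. For finitely generated lattices, it is equivalent to unimodularity. A finitely generated unimodular sublattice of any lattice is an orthogonal summand.

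\subsection{Definite lattices}
The first lemma is Eichler's unique decomposition theorem. Kneser's proof (see~\cite[Ch.~II, \S6]{mh}) does not need finite rank.

Let $L$ be positive definite. A nonzero $z\in L$ is \emph{irreducible} if it is not a sum of nonzero vectors $z'$ and $z''$ with $z'\cdot z''\geq0$. Join two irreducible vectors if their product is nonzero. The subgroups generated by the connected components of this graph are the \emph{components} of $L$.

\begin{lemma}\label{lem:def}
A positive definite lattice is the orthogonal sum of its components, and isometries permute the components. The components of an orthogonal sum are the components of its summands. A component of finite rank is finitely generated.
\end{lemma}

\begin{proof}
A reducible vector is a sum of two shorter vectors, so the irreducible vectors generate. Distinct components are orthogonal, and their sum is direct by definiteness. Isometries preserve irreducibility.

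An irreducible vector of $L\oplus L'$ clearly lies in one summand. Conversely, let $z$ be irreducible in $L$, and suppose that $z=(z'+c)+(z''-c)$, where $z',z''\in L$, $c\in L'$, and the two terms have nonnegative product. Then $z'\cdot z''\geq c\cdot c\geq0$. So one of $z'$ and $z''$ vanishes, and then $c=0$. Thus $z$ is irreducible in $L\oplus L'$.

Finally, a definite lattice of finite rank lies in the dual of any finitely generated sublattice of full rank, so it is finitely generated.
\end{proof}

\subsection{Indefinite lattices}

\begin{lemma}\label{lem:indef}
A weakly unimodular lattice $\Lambda$ with $b^+(\Lambda)=b^-(\Lambda)=\infty$ is an orthogonal sum of finitely generated unimodular lattices.
\end{lemma}

\begin{proof}
The hypotheses pass to the orthogonal complement of any finitely generated unimodular sublattice. As $\Lambda$ is countable, it suffices to show that each $x\in\Lambda$ lies in such a sublattice.

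We first show that $A^\perp$ represents every even integer whenever $A\leq\Lambda$ has finite rank $r$. By Meyer's theorem, an indefinite rational form of rank at least five is isotropic~\cite[Ch.~II]{mh}. So $\Lambda$ contains $e_1$ and $e'_1$ with $e_1\cdot e_1=0$ and $e_1\cdot e'_1=1$. They span a unimodular plane. Repeating this in orthogonal complements gives mutually orthogonal planes $\fg{e_i,e'_i}$ for $1\leq i\leq m$, where $m>2r$. The spans of the $e_i$ and of the $e'_i$ are dually paired, and they meet $A^\perp$ in direct summands of corank at most $r$. The pairing between these two summands is nonzero modulo every prime. By the Smith normal form, it takes the value $1$.

Thus there are $e,e'\in A^\perp$ with $e\cdot e=0$ and $e\cdot e'=1$. Likewise, there is a second such pair $d,d'$ orthogonal to $A$, $e$, and $e'$. One of $e'$, $d'$, and $e'+d'$ has even square. Adding multiples of $e$ or $d$ to it realizes all even squares.

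We now induct on $|x\cdot x|$, for all lattices satisfying the hypotheses. We may assume that $x\neq0$ and, after dividing $x$, that $x\cdot y=1$ for some $y$. If $x\cdot x=0$, then $\fg{x,y}$ is unimodular. Otherwise, let $\epsilon$ be the sign of $x\cdot x$. By adding to $y$ an element of $\fg{x,y}^\perp$, we can make $y\cdot y$ equal to $0$ or $\epsilon$. In the first case, $\fg{x,y}$ is again unimodular. In the second, $\fg y$ is unimodular, and $x-\epsilon y\in y^\perp$ has square $x\cdot x-\epsilon$. By induction, $x-\epsilon y$ lies in a finitely generated unimodular $B\leq y^\perp$. Then $x\in\fg y\oplus B$.
\end{proof}

\end{document}
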